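\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\rS}{\mathbf{S}}
\DeclareMathOperator{\Var}{Var}

\title{Sparse Confiners:\\ A Short Proof of the Worst Case Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alev and First proved that a large hypergraph with $n$ vertices, $rn$ edges and
average edge size $k\ge2$ has a set of $\lfloor pn\rfloor$ vertices containing
at least a $\min\{p^k+\Omega_p(r^{-1}k^{-1}),1\}$ fraction of its edges. This
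bounds from below the number of random bits needed to bring a one-sided error
probability $p$ close to $p^k$ with $k$ repetitions.

We give a short proof of their theorem, for all real $k>1$, and of its
fine-scale version. We keep their idea of taking the union of randomly chosen
edges, and analyze it using only Harris's inequality, convexity and one variance
computation. The bounds also improve. The number of vertices required grows like
$r^2$ instead of roughly $r^{12.75}$, and the sharpest form of the bound needs
minimum degree $2$ instead of $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Overview}

Consider a randomized algorithm with one-sided error that draws its seed from a
set $V$ of size $n$. On a given input it errs on a set of seeds $A\subseteq V$ of
density at most $p$. Running it on $k$ independent seeds lowers the error
probability to at most $p^k$, but consumes $k\log_2 n$ random bits. A cheaper
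scheme, using $\log_2 n+\log_2 r$ bits, chooses among only $rn$ sets of seeds.
These sets are the edges of a hypergraph on $V$, and the scheme fails exactly
when the chosen edge lies inside $A$.

Alev and First \cite{AF} showed that this saving has a price: for the worst $A$,
the failure probability exceeds $p^k$ by $\Omega_p(r^{-1}k^{-1})$. Their proof
occupies Sections 4--6 of their paper, and relies on their results about typical
sets $A$ from Section 3. We give a short, self-contained proof of this
worst-case theorem. The typical-case results are not needed, and we do not
revisit them.

\subsection{Confiners}

Throughout, $H=(V,E)$ is a finite hypergraph with $n$ vertices and $m=rn\ge1$
edges. Edges may be repeated and may have any size. The \emph{average
uniformity} of $H$ is $k=\frac1m\sum_{e\in E}|e|$. For $A\subseteq V$, let $E(A)$
be the collection of edges contained in $A$. For $p\in(0,1)$, put
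\[
  \epsilon_p(H)=\max\left\{\frac{|E(A)|}{m}\;:\;A\subseteq V,\
  |A|=\lfloor pn\rfloor\right\}.
\]
In the terminology of \cite{AF}, $H$ is an \emph{$(\epsilon,p)$-confiner} if
$\epsilon_p(H)\le\epsilon$.

\subsection{Our Contributions}

\subsubsection{The Worst Case Bound}

The following is the main theorem of \cite[\S4]{AF}, with better constants.

\begin{theorem}\label{th:main}
Let $k>1$, $r>0$ and $p\in(0,1)$ be real numbers, and put
\[
  c=p(1-p)^2\min\left\{\frac1k,\frac{k-1}{2}\right\}.
\]
Every hypergraph $H$ with $n\ge2^{10}k^2r^2c^{-3}$ vertices, $rn$ edges and
average uniformity $k$ satisfies
\[
  \epsilon_p(H)\ge\min\left\{p^k+\frac{c}{4r},\,1\right\}.
\]
\end{theorem}

It follows that a $(p^k+\varepsilon,p)$-confiner with $0<\varepsilon<1-p^k$ has
\[
  r\ge\min\left\{\frac{c}{4\varepsilon},\ \frac{c^{3/2}\sqrt n}{32k}\right\}.
\]
So the exponent $\frac1{13}$ in the sparsity and randomness bounds of \cite{AF}
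can be raised to $\frac12$.

\begin{remark}
In \cite{AF} the gain over $p^k$ is $c/(30r)$, and the hypothesis is
\[
  n\ge C\,k^ar^bp^{-u}(1-p)^{-v}\min\{1,k-1\}^{-w},
\]
where $(a,b,u,v,w)=(5t,t,5t,2t,t)$, $t=7+\sqrt{33}$, and $C$ is a very large
absolute constant. Since
$\min\{\frac1k,\frac{k-1}2\}\ge\frac1{2k}\min\{1,k-1\}$, Theorem~\ref{th:main}
allows $(a,b,u,v,w)=(5,2,3,6,3)$ and $C=2^{13}$. This covers their whole range,
including $r<1$. Indeed, if $rk\le p$, then the edges cover at most $pn$ vertices
and $\epsilon_p(H)=1$. If $rk>p$, then
$k^{5t}r^tp^{-5t}=(rk/p)^t(k/p)^{4t}\ge k^5r^2p^{-3}$.
\end{remark}

\subsubsection{The Fine-Scale Bound}

For $k\ge1$ and $rk\ge1$, Alev and First also give a more precise bound, in terms
of the function
\[
  f_{k,r}(p)=1-(1-p)^{\frac1{rk}}
  +(1-p)^{\frac1{rk}}\left(1-(1-p)^{\frac{rk-1}{rk}}\right)^k .
\]
The same argument recovers it, with no assumption on $n$.

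\begin{theorem}\label{th:fine}
Let $p\in(0,1)$, and let $H$ be a hypergraph with $n$ vertices, $rn$ edges and
average uniformity $k\ge1$, where $rk\ge1$.
\begin{enumerate}[(i)]
\item For every integer $j\ge2$, we have
  $\epsilon_p(H)\ge f_{k,jr}(p)-3k(pn)^{-1/3}$.
\item If $H$ is regular or has no vertex of degree $1$, then
  $\epsilon_p(H)\ge f_{k,r}(p)-3k(pn)^{-1/3}$.
\end{enumerate}
\end{theorem}

The version in \cite[\S4]{AF} assumes that $n$ is large and that there are no
isolated vertices, which forces $rk\ge1$. It has the larger error term
$63200\,k^4p^{-3}n^{-\sigma}$ with $\sigma<\frac16$. It gives (i) for $j=3$, and
(ii) for hypergraphs that are regular or have minimum degree at least $3$. Alev
and First conjecture that the degree condition in (ii) can be dropped.
Theorem~\ref{th:fine} settles the case of minimum degree $2$, but not that of
irregular hypergraphs with vertices of degree $1$.

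\subsubsection{The Ideas Behind the Proof}\label{ss:ideas}

The starting point is due to Alev and First \cite[\S5.2]{AF}. Select every edge
independently with probability $\gamma$ and let $\rS$ be the union of the
selected edges, with $\gamma$ tuned so that $\Exp|\rS|=pn$. An edge lies in $\rS$
if it is selected, or if each of its vertices is covered by another selected
edge. For a vertex $v$ of degree $d_v$, the latter event has probability
$q_v=1-(1-\gamma)^{d_v-1}$. Positive correlation and the AM--GM inequality then
bound $\Exp|E(\rS)|$ from below in terms of $\prod_vq_v^{d_v}$. We also borrow
their device of repeating edges to raise the minimum degree.

Most of the work in \cite{AF} goes into the following three issues, which we
treat differently.
\begin{enumerate}[(1)]
\item \emph{Unequal degrees.} We show that the degree-weighted geometric mean of
  the $q_v$ is at least their ordinary mean (Lemma~\ref{lm:degrees}). After
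  dividing the $q_v$ by their mean, this is one application of Jensen's
  inequality. Together with a tangent line to $x^k$, it replaces the
  multivariate optimization and the analysis of $f_{k,r}$ in \cite[\S6]{AF}.
\item \emph{Concentration of $|\rS|$.} For the purpose of sampling only, we break
  every edge of size greater than $K$ into singletons. No degree changes, and a
  direct computation gives $\Var|\rS|\le K\,\Exp|\rS|$, however large the degrees
  are. This replaces the application of the typical-case results to the dual of
  each degree class, and both rewiring procedures
  \cite[\S3, \S5.2, \S5.3]{AF}.
\item \emph{Getting a set of the right size.} If $\rS$ is too big, we delete its
  vertices of lowest degree and pay for the lost edges in expectation. So there
  is no need to lower the target density or to track failure probabilities.
\end{enumerate}
Finally, the positive correlation that is proved by an injection in
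\cite[\S5.1]{AF} is, in the case needed, an instance of Harris's inequality.

\subsection{Relation to Other Works}

\paragraph{Comparison to Disperser Bounds.}
Confiners are dispersers with a different parametrization. As explained in
\cite[App.~A]{AF}, a theorem of Radhakrishnan and Ta-Shma \cite{RTS} gives
$\epsilon=\Omega_p(r^{-1}k^{-1})$ for large $(\epsilon,p)$-confiners with
$\epsilon<\frac12$. The theorem of Alev and First obtains a term of this order
\emph{in addition to} $p^k$.

\paragraph{Comparison to Positive Discrepancy.}
R\"aty and Tomon \cite{RT} show that a $k$-uniform hypergraph of average degree
$1\le d<n^{2/3}$ has a vertex set spanning $\Omega_k(\sqrt d\,n)$ more edges than
a random set of the same size does on average. Their dependence on $d$ is
stronger than the one here, but the size of the set is not prescribed and $k$ is
treated as a constant. In their related bisection theorem, they rebalance a
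random set and account for the cost in expectation. Our Lemma~\ref{lm:trim} is an
alteration argument of the same kind.

\paragraph{Other Related Work.}
Alon, Hoory and Linial \cite{AHL} extend the Moore bound to irregular graphs by
combining AM--GM with the convexity of $d\ln(d-1)$ for $d\ge2$. Their inequality
for degree sequences is the limit of Lemma~\ref{lm:degrees} as $\gamma\to0$, and
we prove the lemma by reducing it to the same convexity.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:worst}
derives both theorems from a single proposition, which is proved in
Section~\ref{sec:proof}. The proof of Lemma~\ref{lm:degrees} is in
Section~\ref{sec:analytic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability}

Suppose the elements of a finite set are selected independently at random. An
event is \emph{increasing} if it remains true when more elements are selected.

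\begin{fact}[Harris's Inequality {\cite{Harris}; see also \cite[Ch.~6]{AS}}]
\label{fact:harris}
Any increasing events $B_1,\dots,B_t$ satisfy
$\Pp[B_1\cap\dots\cap B_t]\ge\Pp[B_1]\cdots\Pp[B_t]$.
\end{fact}

\subsection{Hypergraphs}

The degree $d_v$ of a vertex $v$ is the number of edges containing it, and $H$ is
\emph{regular} if all degrees are equal. Counting incidences in two ways gives
\begin{equation}\label{eq:handshake}
  \sum_{v\in V}d_v=km=rkn.
\end{equation}
Taking $j$ copies of every edge multiplies $r$ and all degrees by $j$, and leaves
$n$, $k$ and $\epsilon_p(H)$ unchanged. For $j\ge2$, the resulting hypergraph has
no vertex of degree $1$.

\subsection{Tangent Lines}

For $k\ge1$ and $s\in[0,1]$, let $\ell_s$ be the tangent line to $x\mapsto x^k$
at $s$. It is nondecreasing, and $\ell_s(x)\le x^k$ on $[0,1]$ by convexity. In
particular, $\ell_s(1)\le1$. Since $\ell_s$ is affine, for all real $\gamma,x$ we
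have
\begin{equation}\label{eq:affine}
  \gamma+(1-\gamma)\ell_s(x)
  =\ell_s\bigl(\gamma+(1-\gamma)x\bigr)+\gamma\bigl(1-\ell_s(1)\bigr).
\end{equation}

\begin{lemma}\label{lm:gap}
If $k>1$ and $p\in(0,1)$, then
$1-\ell_p(1)\ge(1-p)^2\min\{1,\frac{k(k-1)}2\}$.
\end{lemma}

\begin{proof}
By Taylor's theorem, $1-\ell_p(1)=\frac{k(k-1)}2\xi^{k-2}(1-p)^2$ for some
$\xi\in(p,1)$. This suffices when $k\le2$. When $k\ge2$, Bernoulli's inequality
gives
\[
  \ell_p(1)=p^{k-1}\bigl(1+(k-1)(1-p)\bigr)
  \le\bigl(p(2-p)\bigr)^{k-1}\le p(2-p)=1-(1-p)^2.\qedhere
\]
\end{proof}

\section{Confiners in the Worst Case}\label{sec:worst}

Both theorems follow from the next proposition by choosing $s$ and $K$.

\begin{proposition}\label{pr:key}
Let $H$ be a hypergraph with $n$ vertices, $rn$ edges and average uniformity
$k\ge1$, which is regular or has no vertex of degree $1$. Let $p\in(0,1)$ and
suppose that $\epsilon_p(H)<1$. Then there is $\gamma\in(0,1)$ with
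\begin{equation}\label{eq:gamma-bounds}
  \gamma\ge\frac p{rk}\qquad\text{and}\qquad\gamma\ge1-(1-p)^{\frac1{rk}}
\end{equation}
such that for all $s\in[0,1]$ and all real $K\ge1$,
\begin{equation}\label{eq:key}
  \epsilon_p(H)\ge\ell_s(p)+\gamma\left(1-\ell_s(1)-\frac kK\right)
  -2k\sqrt{\frac K{pn}}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Proposition~\ref{pr:key}]
We may assume that $\epsilon_p(H)<1$. Double every edge, and apply the
proposition with $s=p$ and $K=4p/c\ge1$. Then $\gamma\ge p/(2rk)$, and
$1-\ell_p(1)\ge kc/p$ by Lemma~\ref{lm:gap}. Hence
\[
  \epsilon_p(H)\ge p^k+\frac p{2rk}\cdot\frac{3kc}{4p}-\frac{4k}{\sqrt{cn}}
  \ge p^k+\frac{3c}{8r}-\frac c{8r}=p^k+\frac c{4r},
\]
where the second inequality is the assumption $n\ge2^{10}k^2r^2c^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fine} assuming Proposition~\ref{pr:key}]
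Part (i) follows from part (ii) by taking $j$ copies of every edge. For (ii), put
$\gamma_0=1-(1-p)^{\frac1{rk}}$ and $s=1-(1-p)^{\frac{rk-1}{rk}}$. Both lie in
$[0,1]$, and $\gamma_0+(1-\gamma_0)s=p$. By \eqref{eq:affine},
\[
  f_{k,r}(p)=\gamma_0+(1-\gamma_0)s^k=\ell_s(p)+\gamma_0\bigl(1-\ell_s(1)\bigr).
\]
As $f_{k,r}(p)\le1$, we may assume that $\epsilon_p(H)<1$ and $pn\ge1$. Apply the
proposition with this $s$ and $K=(pn)^{1/3}$. Since $\gamma_0\le\gamma<1$, we get
\[
  \epsilon_p(H)\ge f_{k,r}(p)-\frac kK-2k\sqrt{\frac K{pn}}
  =f_{k,r}(p)-3k(pn)^{-1/3}.\qedhere
\]
\end{proof}

\section{Proof of the Lower Bound (Proposition~\ref{pr:key})}\label{sec:proof}

Throughout this section, $H$ and $p$ are as in Proposition~\ref{pr:key}.

\subsection{The Random Set}

Let $V_+$ be the set of vertices of positive degree. It contains every edge, so
$\epsilon_p(H)<1$ implies $|V_+|>pn$. By the intermediate value theorem, there is
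$\gamma\in(0,1)$ such that
\begin{equation}\label{eq:gamma}
  \sum_{v\in V}p_v=pn,\qquad\text{where}\quad p_v=1-(1-\gamma)^{d_v}.
\end{equation}
The average degree is $rk$, by \eqref{eq:handshake}. Hence $p_v\le\gamma d_v$
gives $p\le\gamma rk$, and Jensen's inequality gives
$1-p=\frac1n\sum_v(1-\gamma)^{d_v}\ge(1-\gamma)^{rk}$. This proves
\eqref{eq:gamma-bounds}.

Fix $K\ge1$. Call an edge \emph{large} if it has more than $K$ vertices, and
\emph{small} otherwise. Form a multiset of \emph{pieces} from $E$ by keeping each
small edge and replacing each large edge $e$ by the singletons $\{v\}$, $v\in e$.
Every piece has at most $K$ vertices, and every vertex $v$ lies in exactly $d_v$
pieces.

Select each piece independently with probability $\gamma$, and let $\rS$ be the
union of the selected pieces. Then $\Pp[v\in\rS]=p_v$, so $\Exp|\rS|=pn$.

\subsection{The Expected Number of Confined Edges}

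For $v\in V_+$ put $q_v=1-(1-\gamma)^{d_v-1}$, and let $q$ be the mean of the
$q_v$ over $V_+$. Averaging the identity $p_v=\gamma+(1-\gamma)q_v$ over $V_+$ and
using \eqref{eq:gamma} gives
\begin{equation}\label{eq:q}
  \gamma+(1-\gamma)q=\frac{pn}{|V_+|}\ge p.
\end{equation}
The assumption on the degrees enters only through the following lemma, which is
proved in Section~\ref{sec:analytic}.

\begin{lemma}\label{lm:degrees}
$\prod_{v\in V_+}q_v^{d_v}\ge\prod_{v\in V_+}q^{d_v}$.
\end{lemma}

\begin{lemma}\label{lm:edges}
$\displaystyle\frac{\Exp|E(\rS)|}m\ge\gamma+(1-\gamma)q^k-\frac{\gamma k}K$.
\end{lemma}

\begin{proof}
For $e\in E$, put $Q_e=\prod_{v\in e}q_v$. A small edge $e$ is itself a piece,
and lies in $\rS$ if it is selected. Conditioned on its not being selected, the
events $\{v\in\rS\}$, $v\in e$, are increasing in the remaining pieces and have
probabilities $q_v$. By Fact~\ref{fact:harris},
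\[
  \Pp[e\subseteq\rS]\ge\gamma+(1-\gamma)Q_e.
\]
For a large edge $e$, Fact~\ref{fact:harris} gives
$\Pp[e\subseteq\rS]\ge\prod_{v\in e}p_v\ge Q_e\ge(1-\gamma)Q_e$. At most $km/K$
edges are large, so
\[
  \frac{\Exp|E(\rS)|}m\ge\gamma-\frac{\gamma k}K
  +(1-\gamma)\cdot\frac1m\sum_{e\in E}Q_e.
\]
Finally, by AM--GM, Lemma~\ref{lm:degrees} and \eqref{eq:handshake},
\[
  \frac1m\sum_{e\in E}Q_e\ge\Bigl(\prod_{e\in E}Q_e\Bigr)^{1/m}
  =\Bigl(\prod_{v\in V_+}q_v^{d_v}\Bigr)^{1/m}\ge q^k.\qedhere
\]
\end{proof}

\subsection{Correcting the Size}

\begin{lemma}\label{lm:variance}
$\Var|\rS|\le Kpn$.
\end{lemma}

\begin{proof}
For $u,v\in V$, possibly equal, let $d_{uv}\le d_v$ be the number of pieces
containing both. The indicators of $u\notin\rS$ and $v\notin\rS$ have covariance
\[
  (1-\gamma)^{d_u+d_v-d_{uv}}\bigl(1-(1-\gamma)^{d_{uv}}\bigr)
  \le(1-\gamma)^{d_u}\,\gamma d_{uv}.
\]
Since pieces have at most $K$ vertices, $\sum_vd_{uv}\le Kd_u$. Also,
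$\gamma d_u(1-\gamma)^{d_u}$ is at most the probability that exactly one piece
containing $u$ is selected, which is at most $p_u$. Summing the covariances, we
obtain
\[
  \Var|\rS|=\Var|V\setminus\rS|\le K\sum_{u\in V}\gamma d_u(1-\gamma)^{d_u}
  \le K\sum_{u\in V}p_u=Kpn.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:trim}
$\displaystyle\epsilon_p(H)\ge\frac{\Exp|E(\rS)|}m-2k\sqrt{\frac K{pn}}$.
\end{lemma}

\begin{proof}
If $pn<1$, the right hand side is negative, so assume $pn\ge1$. We claim that
every $S\subseteq V$ satisfies
\begin{equation}\label{eq:trim}
  \epsilon_p(H)\ge\frac{|E(S)|}m-k\cdot\frac{\bigl||S|-pn\bigr|+1}{pn}.
\end{equation}
Put $t=\lfloor pn\rfloor$. If $|S|\le t$, this follows by enlarging $S$ to size
$t$. Otherwise $|S|>pn$, and we delete from $S$ the $|S|-t$ vertices whose degrees
in $H$ are smallest. The number of edges lost is at most the sum of these
degrees, which is at most
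\[
  \frac{|S|-t}{|S|}\sum_{v\in S}d_v\le\frac{|S|-pn+1}{pn}\cdot km.
\]
This proves \eqref{eq:trim}. Now put $S=\rS$ and take expectations. By the
Cauchy--Schwarz inequality and Lemma~\ref{lm:variance},
$\Exp\bigl||\rS|-pn\bigr|+1\le\sqrt{Kpn}+1\le2\sqrt{Kpn}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
We have already checked \eqref{eq:gamma-bounds}. Lemmas~\ref{lm:edges}
and~\ref{lm:trim} give
\[
  \epsilon_p(H)\ge\gamma+(1-\gamma)q^k-\frac{\gamma k}K-2k\sqrt{\frac K{pn}}.
\]
By \eqref{eq:affine}, \eqref{eq:q} and the monotonicity of $\ell_s$,
\[
  \gamma+(1-\gamma)q^k\ge\gamma+(1-\gamma)\ell_s(q)
  \ge\ell_s(p)+\gamma\bigl(1-\ell_s(1)\bigr).
\]
Together, these give \eqref{eq:key}.
\end{proof}

\section{Proof of the Analytic Result (Lemma~\ref{lm:degrees})}
\label{sec:analytic}

\begin{proof}[Proof of Lemma~\ref{lm:degrees}]
If $H$ is regular, then $q_v=q$ for all $v$ and equality holds. Otherwise,
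$x_v:=d_v-1\ge1$ for every $v\in V_+$. Write $g(y)=1-(1-\gamma)^y$, so that
$q_v=g(x_v)$ and $q=g(x)$ for some real $x\ge1$. The numbers $\rho_v=q_v/q$ have
mean $1$ over $V_+$, and we must show that $\sum_{v\in V_+}(1+x_v)\ln\rho_v\ge0$.

The function $g$ is increasing and concave with $g(0)=0$, so $g(y)/y$ is
nonincreasing for $y>0$. Therefore
\[
  1\le\rho_v\le\frac{x_v}x\quad\text{if }x_v\ge x,
  \qquad\qquad
  \frac{x_v}x\le\rho_v\le1\quad\text{if }x_v\le x.
\]
In both cases, $x_v\ln\rho_v\ge x\rho_v\ln\rho_v$ and $\rho_v\ge1/x$. The function
$h(\rho)=(1+x\rho)\ln\rho$ has $h''(\rho)=(x\rho-1)/\rho^2$, so it is convex on
$[1/x,\infty)$. By Jensen's inequality,
\[
  \sum_{v\in V_+}(1+x_v)\ln\rho_v\ge\sum_{v\in V_+}h(\rho_v)\ge|V_+|\,h(1)=0.
  \qedhere
\]
\end{proof}

\end{document}
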